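\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Nu}{\mathit{Nu}}
\newcommand{\Ra}{\mathit{Ra}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\LARGE A one-fifth power of the slip length in infinite Prandtl number convection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Rayleigh--B\'enard convection at infinite Prandtl number between plates with slip length $\sigma$. We prove that the Nusselt number obeys $\Nu\le 2(\sigma\log(1+1/\sigma))^{1/5}\Ra^{2/5}$ for all $\sigma\ge \Ra^{-1/3}$. This improves Seis's bound $\min\{(\sigma\Ra)^{1/2},\Ra^{5/12}\}$ whenever $\sigma\gg\Ra^{-1/3}\log^{2/3}\Ra$, and it lies below the recent free-slip bound $\Ra^{2/5}$ by a factor that vanishes with $\sigma$. In the same range we show that the estimate is optimal, logarithm included, among all fields that satisfy the Stokes equations, the maximum principle, and the mean balances of heat flux and thermal dissipation.
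\end{abstract}

\section{Introduction}

A fluid layer with a hot bottom and a cold top carries more heat than conduction alone would allow. The gain is measured by the Nusselt number $\Nu$, and a basic problem of Rayleigh--B\'enard convection is to bound $\Nu$ by the Rayleigh number $\Ra$, which measures the strength of the heating. We consider fluids of infinite Prandtl number, whose inertia is neglected.

For no-slip plates, the expected law is $\Nu\sim\Ra^{1/3}$, going back to Malkus \cite{Malkus}. Constantin and Doering \cite{CD} proved the upper bound with a logarithmic correction. The correction was reduced by Doering, Otto and Reznikoff \cite{DOR}, and then to a double logarithm by Otto and Seis \cite{OS}. The bound without correction is the main result of Chanillo and Malchiodi \cite{CM}.

Less is known for free-slip plates. Steady rolls follow the same law according to asymptotics and numerics \cite{VM}, but for a long time the best rigorous estimate was $\Nu\lesssim\Ra^{5/12}$, due to Whitehead and Doering \cite{WD11,WD12}. Very recently, Ding, Jin, Li and Wen \cite{DJLW} obtained $\Nu\lesssim \Ra^{2/5}$ from the maximum principle and a fourth moment of the vorticity. Their argument uses that the horizontal vorticity vanishes on the plates.

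The Navier-slip condition with slip length $\sigma\in[0,\infty]$ connects the two cases. The main theorem of Seis \cite{Seis} states that
\begin{equation}\label{old}
\Nu\lesssim \min\left\{\Ra^{1/3}+(\sigma\Ra)^{1/2},\ \Ra^{5/12}\right\}.
\end{equation}
Our first result lowers the power of the slip length from $1/2$ to $1/5$.

\begin{theorem}\label{T1}
Let $\Ra\ge8$, $\sigma\in[0,\infty]$ and $\sigma_*=\max\{\sigma,\Ra^{-1/3}\}$. For every aspect ratio,
\[
\Nu\le 2\left(\sigma_*\log\left(1+\frac1{\sigma_*}\right)\right)^{1/5}\Ra^{2/5},
\]
where the expression in brackets is $1$ if $\sigma=\infty$. In particular,
\[
\Nu\lesssim\begin{cases}
\Ra^{1/3}\log^{1/5}\Ra&\mbox{for }\sigma\le\Ra^{-1/3},\\
(\sigma\log(1/\sigma))^{1/5}\Ra^{2/5}&\mbox{for }\Ra^{-1/3}\le\sigma\le1/2,\\
\Ra^{2/5}&\mbox{for }\sigma\ge1/2.
\end{cases}
\]
\end{theorem}

For $\sigma=\Ra^{-\alpha}$ with $0<\alpha<1/3$, the exponent of $\Ra$ is $(2-\alpha)/5$. This is strictly below each of $(1-\alpha)/2$, $5/12$ and $2/5$. At $\alpha=1/6$, for example, $5/12$ drops to $11/30$. The free-slip exponent is reached only when the slip length is comparable to the height of the layer.

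More precisely, Theorem \ref{T1} improves \eqref{old} for all $\sigma\gg\Ra^{-1/3}\log^{2/3}\Ra$. It was asked in \cite{Seis} whether the scaling $(\sigma\Ra)^{1/2}$ can be observed, and in this range the answer is negative. For smaller $\sigma$ we claim no improvement, since \eqref{old} is then smaller by at most a power of $\log\Ra$. At $\sigma=\infty$ we recover the exponent of \cite{DJLW}, with a larger prefactor. Our proofs use none of the bounds quoted above.

One would like to know whether $\Nu\lesssim\Ra^{1/3}$ holds uniformly in $\sigma$. We do not settle this question. Our second result shows, however, that Theorem \ref{T1} exhausts the information on which the existing proofs rest. At infinite Prandtl number, the works above use the heat equation only through three consequences: the maximum principle, the constancy of the mean heat flux, and the identity between heat flux and thermal dissipation. We call a field \emph{admissible} if it satisfies these, together with the Stokes equations and the boundary conditions; see \eqref{adm} below.

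\begin{theorem}\label{T2}
Let the aspect ratio be at least one, let $\Ra\gg1$, and let $\Ra^{-1/3}\log^{2/3}\Ra\le\sigma\le\infty$. Then
\[
\sup_{\text{admissible fields}}\Nu\ \sim\ \left(\sigma\log\left(1+\frac1\sigma\right)\right)^{1/5}\Ra^{2/5},
\]
with universal constants in both directions.
\end{theorem}

The fields that we construct are not claimed to solve the heat equation, so Theorem \ref{T2} is not a lower bound for the true heat transport. It says that no argument based on these constraints can improve either exponent or remove the logarithm. For instance, higher moments of the vorticity, estimated from the Stokes equations and the maximum principle, cannot lower the free-slip exponent $2/5$.

The variational problem in Theorem \ref{T2} is that of Howard \cite{Howard} and Chan \cite{Chan}, with the maximum principle added. Trial fields with a hierarchy of wave numbers were introduced by Busse \cite{Busse}. Nobili and Otto \cite{NO} proved a limitation of the same kind for the background field method with no-slip plates. For Navier-slip convection at finite Prandtl number in two dimensions, see \cite{DNN,BN}.

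We now specify the model. The fluid occupies the points $(y,z)\in[0,\ell]^2\times[0,1]$, and all functions are $\ell$-periodic in $y$. The temperature $T$, the velocity $u=(v,w)\in\mathbb R^2\times\mathbb R$ and the pressure $p$ solve
\begin{gather}
\partial_tT+u\cdot\nabla T=\Delta T,\label{heat}\\
-\Delta u+\nabla p=\Ra\,Te_z,\qquad \nabla\cdot u=0,\label{stokes}
\end{gather}
with the boundary conditions
\begin{equation}\label{bc}
\begin{aligned}
T=1,\quad w=0,\quad v&=\sigma\partial_zv&&\mbox{on }\{z=0\},\\
T=0,\quad w=0,\quad v&=-\sigma\partial_zv&&\mbox{on }\{z=1\}.
\end{aligned}
\end{equation}
For $\sigma=\infty$, the conditions on $v$ mean $\partial_zv=0$. Solutions are smooth for $t>0$. As in \cite{Seis}, we assume the maximum principle bounds initially, so that $0\le T\le 1$ at all times. Writing $\la\cdot\ra_t$ for the average over $y$ and over the time interval $[1,t]$, we set
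\[
\Nu=\limsup_{t\to\infty}\int_0^1\la wT-\partial_zT\ra_t\,\dd z .
\]
A smooth time-periodic field $(T,u,p)$ is \emph{admissible}, with Nusselt number $\Nu$, if it satisfies \eqref{stokes}, \eqref{bc} and
\begin{equation}\label{adm}
0\le T\le1,\qquad \la wT-\partial_zT\ra=\Nu\ \mbox{ for all }z,\qquad \int_0^1\la|\nabla T|^2\ra\,\dd z=\Nu .
\end{equation}
Here $\la\cdot\ra$ averages over $y$ and one period in time. Time-periodic solutions are admissible, and all solutions obey these relations in the long-time limit.

The rest of the paper contains the proofs of the two theorems.

\section{Proofs}

We write $A\lesssim B$ if $A\le CB$ for a universal constant $C$, and $A\sim B$ if also $B\lesssim A$. The constants $C$ and $c$ are positive and may change from line to line. The characteristic function of a set $I$ is $\chi_I$. For functions of $z$ alone, $\|\cdot\|_q$ is the $L^q$ norm, and $\|\cdot\|=\|\cdot\|_2$.

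\subsection{The rescaled problem and its Fourier modes}

As in \cite{OS,Seis}, we measure lengths in units of $\Ra^{-1/3}$ and times in units of $\Ra^{-2/3}$. This replaces $\Ra$ by $1$ in \eqref{stokes}. The height, the horizontal period, the slip length and the mean heat flux become
\[
H=\Ra^{1/3},\qquad L=H\ell,\qquad s=H\sigma,\qquad N=\Nu/H .
\]
The constraints \eqref{adm} keep their form, with $N$ in place of $\Nu$ and with integration over $[0,H]$. We define
\[
b=\max\{s,1\},\qquad \omega(z)=\frac{b}{b+z},\qquad \Lambda=\int_0^H\omega\,\dd z=b\log\left(1+\frac Hb\right),
\]
with $\omega=1$ and $\Lambda=H$ if $s=\infty$. Since $\Lambda=H\sigma_*\log(1+1/\sigma_*)$, both theorems follow from the next one.

\begin{theorem}\label{T3}
\begin{enumerate}
\item[(i)] If $H\ge2$, then every solution and every admissible field satisfies $N\le2\Lambda^{1/5}$.
\item[(ii)] If $L\ge H\gg1$ and $s\ge\log^{2/3}H$, then there is an admissible field with $N\gtrsim\Lambda^{1/5}$.
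\end{enumerate}
\end{theorem}

Let $\theta$ be $T$ minus its horizontal mean. The function $w$ has horizontal mean zero, and the Stokes equations imply
\begin{equation}\label{bilap}
\Delta^2w=-\Delta_y\theta,\qquad w=0,\quad \partial_zw=\pm s\,\partial_z^2w\quad\mbox{on the plates},
\end{equation}
with the plus sign at the bottom. Conversely, a solution of \eqref{bilap} with horizontal mean zero yields a solution of the Stokes problem. One takes $v=\nabla_y(-\Delta_y)^{-1}\partial_zw$, and for $p$ the sum of $(-\Delta_y)^{-1}\Delta\partial_zw$ and the hydrostatic pressure of $T-\theta$.

We expand $w$ and $\theta$ in a real orthonormal basis of eigenfunctions of $-\Delta_y$. The coefficients $W(z)$ and $\Theta(z)$ that belong to an eigenvalue $k^2>0$ satisfy
\begin{equation}\label{ode}
\begin{gathered}
D_kW=k^2\Theta,\qquad D_k=(\partial_z^2-k^2)^2,\\
W(0)=W(H)=0,\qquad W'(0)=sW''(0),\qquad W'(H)=-sW''(H).
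\end{gathered}
\end{equation}
In particular, $(W'W'')(0)\ge0\ge(W'W'')(H)$. Let $X$ be the space of $H^2$ functions on $[0,H]$ that vanish at both ends, and set
\[
Q_k(W,\varphi)=\int_0^H k^{-2}W''\varphi''+2W'\varphi'+k^2W\varphi\,\dd z .
\]
Integration by parts gives, for $\varphi\in X$,
\begin{equation}\label{weak}
\int_0^H\Theta\varphi\,\dd z=Q_k(W,\varphi)+k^{-2}\big((W''\varphi')(0)-(W''\varphi')(H)\big).
\end{equation}
As in \cite{WD11,Seis}, we use that the derivative of any $\varphi\in X$ has a zero. It follows that
\begin{equation}\label{rolle}
\frac{\varphi(z)^2}{z^2}\le\|\varphi'\|_\infty^2\le2\|\varphi'\|\|\varphi''\|\le\frac k{\sqrt2}\,Q_k(\varphi,\varphi).
\end{equation}

\subsection{The upper bound}

The energy balance controls the viscous dissipation by $HN$. For the flow near a plate we replace $HN$ by $\Lambda N$, by testing with the weight $\omega$. The weight $1/z$ is the key idea of \cite{DOR} for no-slip plates, and a shifted version for the same plates appears in \cite{WDint}. The point of the following lemma is that a shift by the slip length is exactly what the Navier condition requires.

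\begin{lemma}\label{L1}
Every solution of \eqref{ode} satisfies
\[
\int_0^H\omega W\Theta\,\dd z\ge Q_k(\omega W,\omega W).
\]
\end{lemma}

\begin{proof}
For $s=\infty$, this is \eqref{weak} with $\varphi=W$. Let $s<\infty$, and put $\varphi=\omega W$ and $r=1+z/b$. Then $W'=r\varphi'+\varphi/b$ and $W''=r\varphi''+2\varphi'/b$, so that
\[
Q_k(W,\varphi)=\int_0^Hr\left(k^{-2}\varphi''^2+2\varphi'^2+k^2\varphi^2\right)\dd z+\frac{\varphi'(H)^2-\varphi'(0)^2}{bk^2}.
\]
We insert this into \eqref{weak}. On the plates $\varphi'=\omega W'$, so both terms at $z=H$ are nonnegative. The terms at $z=0$ add up to
\[
k^{-2}\left((W'W'')(0)-b^{-1}W'(0)^2\right)=k^{-2}\left(1-\frac sb\right)(W'W'')(0)\ge0 .
\]
Since $r\ge1$, the claim follows.
\end{proof}

Lemma \ref{L1} will be used for small wave numbers. For large ones we rely on the maximum principle, following the splitting in \cite{OS}. We need an estimate that is uniform in the slip length.

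\begin{lemma}\label{L2}
If $k\ge K>0$, every solution of \eqref{ode} satisfies
\[
W(z)^2\le\frac{z^2e^{Kz}}{K}\int_0^He^{-K\zeta}\Theta(\zeta)^2\,\dd\zeta .
\]
\end{lemma}

\begin{proof}
Put $\gamma=K/2$, $f=e^{-\gamma z}W$ and $\varphi=e^{-\gamma z}f$. The boundary terms in \eqref{weak} are nonnegative. Moreover,
\[
W'\varphi'=f'^2-\gamma^2f^2,\qquad W''\varphi''=(f''+\gamma^2f)^2-4\gamma^2f'^2 .
\]
After one integration by parts we find
\[
\int_0^He^{-\gamma z}\Theta f\,\dd z\ge k^{-2}\|f''\|^2+\left(2-\frac{6\gamma^2}{k^2}\right)\|f'\|^2+k^2\left(1-\frac{\gamma^2}{k^2}\right)^2\|f\|^2 .
\]
Since $\gamma\le k/2$, Young's inequality yields
\[
k^{-2}\|f''\|^2+\tfrac12\|f'\|^2\le \tfrac12k^{-2}\|e^{-\gamma z}\Theta\|^2 .
\]
Hence $2\|f'\|\|f''\|\le k^{-1}\|e^{-\gamma z}\Theta\|^2$, and we conclude by \eqref{rolle} applied to $f$.
\end{proof}

We combine the two lemmas with the localisation of the heat flux from \cite{CD,OS}. To avoid assuming that long-time averages exist, we allow the flux to depend on $z$.

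\begin{prop}\label{P1}
Let $H\ge2$. Suppose that $(T,u,p)$ satisfies the Stokes equations, the boundary conditions and $0\le T\le1$. Let $\la\cdot\ra$ be the average over $y$ and a bounded time interval. If
\[
2\le N_-\le\la wT-\partial_zT\ra\le N_+\quad\mbox{for all }z\in[0,H],
\]
then $N_-^6\le8\Lambda N_+$.
\end{prop}

\begin{proof}
The weight $\omega$ is nonincreasing and $T\le1$, so
\[
\int_0^H\omega\,\partial_z\la T\ra\,\dd z=-1-\int_0^H\omega'\la T\ra\,\dd z\le0 .
\]
Because $\la wT\ra=\la w\theta\ra$, we deduce
\[
\int_0^H\omega\la w\theta\ra\,\dd z\le E,\qquad E=\Lambda N_+ .
\]
We have $\Lambda\ge\log3>1$, and thus $K=E^{-1/3}\le1$. By Lemma \ref{L1}, every Fourier coefficient contributes a nonnegative amount to the last integral. Also $\la\theta^2\ra\le1/4$, since $T$ takes values in $[0,1]$.

We apply Lemma \ref{L1} and \eqref{rolle} to the coefficients with $k<K$, and Lemma \ref{L2} to the others. For $z\le1$ we have $\omega(z)\ge1/2$, and Parseval's identity gives
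\[
\la w^2\ra\le z^2\left(\frac{4KE}{\sqrt2}+\frac{e}{4K^2}\right)\le4z^2E^{2/3}.
\]
Therefore $\la wT\ra\le zE^{1/3}$ on $[0,1]$. Averaging the flux over $[0,\delta]$ with $\delta=2/N_-\le1$, we obtain
\[
N_-\le\frac\delta2E^{1/3}+\frac1\delta=\frac{E^{1/3}}{N_-}+\frac{N_-}2 .
\]
This means $N_-^2\le2E^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
For an admissible field, Proposition \ref{P1} gives $N\le\max\{2,(8\Lambda)^{1/5}\}\le2\Lambda^{1/5}$. For a solution, averaging \eqref{heat} over $y$ and a time interval of length $t$ shows that $|\partial_z\la wT-\partial_zT\ra|\le1/t$. If $N_t$ is the vertical mean of this flux, we may thus take $N_\pm=N_t\pm H/t$ whenever $N_-\ge2$. Letting $t\to\infty$ gives the same bound.
\end{proof}

The top plate entered only through the sign of $(W'W'')(H)$. By the symmetry between the plates, Theorem \ref{T1} therefore extends to two different slip lengths, with $\sigma$ the smaller one.

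\subsection{Admissible fields that attain the bound}

From now on, the hypotheses of Theorem \ref{T3}(ii) are in force. The upper bound suggests what an optimal field must do: an amount of work of order $\Lambda N$ has to be dissipated within a distance of order $\Lambda^{2/5}$ from each plate. Individual Fourier modes can move this work towards the plate if they carry heat upwards at some heights and downwards at others. We chain such modes so that their fluxes nearly cancel. A further mode then creates the thermal boundary layer, and a last family corrects the total flux.

We set
\[
a=\min\{s,H/8\},\qquad M=\log(H/a),\qquad d(z)=\min\{z,H-z\}.
\]
Then $\Lambda\sim aM$. The assumption on $s$ gives $M\lesssim a^{3/2}$, that is, $\Lambda^{2/5}\lesssim a$. Let $R_*=\min\{\Lambda^{2/5},a/64\}$, and define $J\ge0$ and heights $R_j=R_*r_j$, $0\le j\le J$, by
\[
r_J=a/R_*,\qquad r_{j+1}=r_j^{3/2},\qquad 64\le r_0<512 .
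\]
Writing $R=R_0$, we have
\begin{equation}\label{scales}
R_{j+1}\ge8R_j,\qquad 1\ll R\le R_J=a,\qquad \Lambda\sim R^{5/2}.
\end{equation}

A \emph{mode} consists of a wave number $k\in\frac{2\pi}L\{1,2,\dots\}$ and smooth functions $W,\Theta$ that solve \eqref{ode}. Its \emph{flux} is $F=W\Theta$. In terms of $\psi=W/k$,
\[
F=\psi D_k\psi,\qquad\Theta=k^{-1}D_k\psi .
\]
The mode has \emph{scale} $\lambda$ if $1\le k\lambda\le8$. Since $L\ge H$, such a wave number exists for every $\lambda\le H$. To a finite family of modes, numbered by $n=1,2,\dots$, we associate
\begin{equation}\label{fields}
(w,\theta)=\sqrt2\sum_n(W_n,\Theta_n)(z)\cos(k_ny_1-nt).
\end{equation}
This pair solves \eqref{bilap}. The frequencies in time are distinct, so that
\[
\la w\theta\ra=F:=\sum_nF_n,\qquad \int_0^H\la|\nabla\theta|^2\ra\,\dd z=\mathcal D:=\sum_n\left(\|\Theta_n'\|^2+k_n^2\|\Theta_n\|^2\right).
\]
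We say that the family has \emph{size} $\lesssim S$ if
\[
\sum_n|\Theta_n|\lesssim S^{1/2}\min\{1,d\},\qquad\mathcal D\lesssim S,\qquad|F''|\lesssim S .
\]
\emph{Weighting} a family by a positive number means multiplying every $(W_n,\Theta_n)$ by its square root. Flux and size are then multiplied by that number. A family \emph{lies in the lower half} if all $W_n$ vanish on $[H/2,H]$.

\medskip\noindent
\textbf{Heights above the slip length.} The first family turns a bounded upward flux into a downward flux of strength $M$ at the height $a$. It is responsible for the logarithm.

\begin{lemma}\label{L3}
There is a family in the lower half, of size $\lesssim M/a^2$, with
\[
F\le C\chi_{[a,H/2]}-M\chi_{[a,4a]} .
\]
\end{lemma}

\begin{proof}
We write $x=z/a$ and $\tau=\log x$. Fix a smooth function $\mu(x)\ge0$ that vanishes on $[0,1/2]$, is positive on $[1,\infty)$, and equals $x^{-2}\log^{-3/2}x$ for $x\ge2$. Define $\Psi$ by
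\[
\Psi'''(x)=\int_x^\infty\mu,\qquad\Psi(0)=\Psi'(0)=\Psi''(0)=0 .
\]
On $[0,1/2]$, $\Psi$ is a multiple of $x^3$. The function $\Psi''$ is nondecreasing, and it is bounded because $\int x\mu\,\dd x<\infty$. For $x\ge1/2$ we thus have $\Psi\sim x^2$ and $|\Psi^{(j)}|\lesssim x^{2-j}$ for $j\le6$.

Let $\tau_0$ be a large universal constant, chosen below, and put $\tau_n=(5/4)^n\tau_0$. If $M<4\tau_0$, the empty family has the required properties. Otherwise, we choose smooth functions $\vartheta_n(\tau)\ge0$, $n\ge0$, with $\sum_n\vartheta_n^2=1$ and $|\vartheta_n^{(j)}|\lesssim|\tau|^{-j}$. Here $\vartheta_0$ is supported in $(-\infty,\tau_1]$, and $\vartheta_n$ in $[\tau_{n-1},\tau_{n+1}]$ for $n\ge1$. We also choose $B(\tau)$, equal to $M^{1/2}$ for $\tau\le M/4$ and to $0$ for $\tau\ge M/2$, with $|B^{(j)}|\lesssim M^{1/2-j}$. Our modes are
\[
\psi_n=a^2\Psi(x)A_n(\tau),\qquad A_n=B\vartheta_n,\qquad\mbox{with scale }\lambda_n=ae^{\tau_{n+2}},
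\]
where we keep only the finitely many nonzero $\psi_n$. They vanish for $z\ge\sqrt{aH}$, and $\psi_n=\psi_n'=\psi_n''=0$ at $z=0$, so the boundary conditions hold. We have $\lambda_0\le H$. Since $(5/4)^3<2$, we also have $\lambda_n\le ax^2\le H$ on the support of $\psi_n$ for $n\ge1$. Finally, on the support of any $\psi_n$,
\begin{equation}\label{kz}
k_nz\le8e^{\tau_{n+1}-\tau_{n+2}}\le8e^{-\max\{\tau,\tau_0\}/4}.
\end{equation}
We take $\tau_0$ so large that the right-hand side is at most $1$.

For $\tau\le\tau_0$, only $\psi_0=M^{1/2}a^2\Psi$ is present, and
\[
F=-M\Psi\mu-Mk_0^2a^2\Psi\left(2\Psi''-k_0^2a^2\Psi\right)\le-M\Psi\mu .
\]
Here we used $\Psi\le x^2\Psi''/2$ and $k_0z\le1$. Thus $F\le0$ in this region, and $F\le-cM$ on $[a,4a]$.

For $\tau\ge\tau_0$, the product rule gives
\[
\psi_n\partial_z^4\psi_n=-\Psi\mu A_n^2+\sum_{j=1}^4c_j(x)A_nA_n^{(j)},
\]
with bounded coefficients $c_j$ that do not depend on $n$. We sum over $n$. The terms with $j=1$ add up to $c_1BB'$, which is bounded. For $j\ge2$ we have $|A_nA_n^{(j)}|\lesssim B^2\tau^{-2}+1$. By \eqref{kz}, the terms of $F_n$ that contain $k_n$ are at most $Ce^{-\tau/2}(B^2+1)$. At most two modes overlap at any point, and $\Psi\mu\gtrsim\tau^{-3/2}$. Hence
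\[
F\le B^2\left(-c\tau^{-3/2}+C\tau^{-2}+Ce^{-\tau/2}\right)+C,
\]
with constants independent of $\tau_0$. We fix $\tau_0$ so large that the bracket is negative. After weighting by a constant, $F$ is as stated.

It remains to check the size. For $x\ge1/2$ we have $|\partial_z^j\psi_n|\lesssim M^{1/2}z^{2-j}$, $k_nz\le1$ and $k_n^{-1}\lesssim ax^2$ on the support of $\psi_n$. For $x\le1/2$, $\psi_0$ is a constant multiple of $M^{1/2}z^3/a$, and $D_kz^3=-12k^2z+k^4z^3$. In both cases,
\[
|\Theta_n|+z|\Theta_n'|\lesssim M^{1/2}a^{-1}\min\{1,x\},\qquad|F_n''|\lesssim Ma^{-2}.
\]
Using $k_nz\le1$ once more, we get $\mathcal D\lesssim Ma^{-3}$. Since $a\ge1$, the proof is complete.
\end{proof}

\noindent
\textbf{Heights below the slip length.} Here the plate is effectively stress-free. We perturb a large solution of the homogeneous equation in order to prescribe a flux of either sign, up to a small relative error.

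\begin{lemma}\label{L4}
Let $\lambda\le a$ and $0<\eta\le1/2$. Let $f$ be smooth on $[0,H]$, vanishing near $0$ and on $[\lambda,H]$, and let $m>0$ satisfy
\[
m\ge\int_0^\lambda z|f|\,\dd z+\lambda\left|\int_0^\lambda f\,\dd z\right| .
\]
Then there is a mode of scale $\lambda$, vanishing on $[3\lambda,H]$, with the following properties.
\begin{enumerate}
\item[(a)] On $[0,2\lambda]$ we have $F=(1+\rho)f$, where $|\rho|\le\eta$ and $z|\rho'|+z^2|\rho''|\lesssim1$, and
\[
|\Theta|+z|\Theta'|\lesssim\lambda(\eta/m)^{1/2}\left(|f|/z+|f'|\right).
\]
\item[(b)] On $[2\lambda,3\lambda]$ we have
\[
|F|+\lambda^2|F''|+\lambda^2\Theta^2+\lambda^4\Theta'^2\lesssim\frac m{\eta\lambda^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We work on $[0,4\lambda]$. The functions
\[
h(z)=\frac{\sinh kz}{k}\left(1+\frac z{2s}\right),\qquad\Phi(z)=\frac{kz\cosh kz-\sinh kz}{2k^3}
\]
lie in the kernel of $D_k$ and satisfy the boundary conditions at $z=0$. Because $\lambda\le s$, we have $h=z\tilde h$ with $\tilde h\ge\tilde h(0)=1$ and $|\tilde h^{(j)}|\lesssim\lambda^{-j}$. Further, $\Phi=\Phi'=\Phi''=0$ and $\Phi'''=1$ at $z=0$. We have $|\Phi^{(j)}|\lesssim z^{3-j}$ for $j\le3$, and $|\Phi^{(4)}|\lesssim1/\lambda$. Extending $\Phi$ by zero to $z<0$, we set
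\[
\xi(z)=\int_0^\lambda\big(\Phi(z-\zeta)-\Phi(z)\big)\frac{f(\zeta)}{h(\zeta)}\,\dd\zeta .
\]
Then $D_k\xi=f/h$, and $\xi=\xi'=\xi''=0$ at $z=0$. For $j\le2$,
\[
\left|\Phi^{(j)}(z-\zeta)-\Phi^{(j)}(z)+\zeta\Phi^{(j+1)}(z)\right|\lesssim\zeta^2z^{1-j}.
\]
This follows from Taylor's formula if $\zeta\le z$, and by estimating each term if $\zeta>z$. Since $\zeta/h(\zeta)=1+O(\zeta/\lambda)$, we also have $|\int\zeta f/h\,\dd\zeta|\lesssim m/\lambda$. Consequently,
\[
|\xi^{(j)}|\lesssim mz^{1-j}\qquad\mbox{for }j\le2 .
\]

Put $\psi=Vh+\xi/V$ with $V^2=Cm/\eta$. Then $\Theta=f/(kVh)$ and $F=(1+\rho)f$ with $\rho=\xi/(V^2h)$. This gives (a) if $C$ is large. On $[\lambda,4\lambda]$, the function $\psi$ solves $D_k\psi=0$ and is bounded by $CV\lambda$. The solution space is four-dimensional and $k\lambda\sim1$, so $|\psi^{(j)}|\lesssim V\lambda^{1-j}$ there for $j\le6$. We multiply $\psi$ by a cut-off at scale $\lambda$ that equals $1$ on $[0,2\lambda]$ and $0$ on $[3\lambda,H]$. This gives (b).
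\end{proof}

Fix a smooth function $0\le\beta\le1$, supported in $[1,4]$ and equal to $1$ on $[2,3]$, and write $\beta_j(z)=\beta(z/R_j)/R_j$. The next family passes the downward flux from the height $a$ to the height $R$. The number of steps is unbounded, but their relative losses are summable.

\begin{lemma}\label{L5}
There is a family in the lower half, of size $\lesssim R^{-3}$, with $F\le-\beta_0+C\beta_J$.
\end{lemma}

\begin{proof}
If $J=0$, we take the empty family. Otherwise, for $0\le j\le J-2$ we apply Lemma \ref{L4} with
\[
\lambda=R_{j+2},\quad f=\beta_{j+1}-\beta_j,\quad m=CR_{j+1},\quad \eta=\eta_j=\frac12\left(\frac{R_{j+1}}{R_{j+2}}\right)^{1/2}=\frac12r_j^{-3/8}.
\]
This choice of $m$ is allowed because $\int f=0$, and it gives $m/(\eta\lambda^2)\sim\eta_j/R_{j+2}$. For $j=J-1$ we use $\lambda=R_J$, $f=-\beta_{J-1}$, $m=CR_J$ and $\eta_{J-1}=1/2$. After weighting the $j$th mode by $(1-\eta_j)^{-1}$, its flux obeys
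\[
F_j\le-\beta_j+(1+C\eta_j)\beta_{j+1}+C\eta_j\beta_{j+2},
\]
where the last term is absent for $j=J-1$. With the same constant $C$, define
\[
E_0=1,\qquad E_{j+1}=(1+C\eta_j)E_j+C\eta_{j-1}E_{j-1},
\]
omitting the last term for $j=0$. This sequence increases, and it is bounded by a universal constant because $\sum_j\eta_j\lesssim1$. If the $j$th mode is weighted by $E_j$, the sum telescopes:
\[
\sum_{j<J}E_jF_j\le-\beta_0+E_J\beta_J .
\]

We turn to the size. The factor $\lambda^2\eta/m$ is at most $CR_{j+2}^2/R_{j+1}=CR_*r_j^3$ for $j\le J-2$, and at most $CR_J=CR_*r_j^{3/2}$ for $j=J-1$. In both cases it is at most $CR_j^4/R^3$. Since $|f|/z+|f'|\lesssim R_j^{-2}$, Lemma \ref{L4} gives
\[
\Theta_j^2+z^2\Theta_j'^2+|F_j''|\lesssim R^{-3}.
\]
The function $\Theta_j$ is supported in the intervals $[R_i,4R_i]$ with $j\le i\le \min\{j+2,J\}$, and $k_jz\lesssim1$ on its support. Thus at most three of the $\Theta_j$ overlap at any point, and $\mathcal D\lesssim R^{-3}\int_R^\infty z^{-2}\,\dd z\le R^{-3}$.
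\end{proof}

\noindent
\textbf{Correction of the flux.} So far we have only upper bounds on the flux. The following lemma allows us to fill a nonnegative gap exactly.

\begin{lemma}\label{L6}
There is a universal $c_0>0$ with the following property. Let $\lambda\le H/2$, let $I\subset[\lambda/2,H-\lambda/2]$ be a closed interval of length at most $c_0\lambda$, and let $g\ge0$ be smooth and supported in $I$. Then there is a mode of scale $\lambda$ with flux $g$, such that $\Theta$ is supported in $I$ and
\[
\|\Theta\|_\infty^2+\lambda\left(\|\Theta'\|^2+k^2\|\Theta\|^2\right)\lesssim\|g''\|_\infty .
\]
\end{lemma}

\begin{proof}
We may assume $g\not\equiv0$. By \eqref{weak}, problem \eqref{ode} is equivalent to $\mathcal Q(W,\varphi)=\int\Theta\varphi\,\dd z$ for all $\varphi\in X$, where
\[
\mathcal Q(W,\varphi)=Q_k(W,\varphi)+\frac{(W'\varphi')(0)+(W'\varphi')(H)}{sk^2}
\]
is a scalar product on $X$. The Green's function $G(\cdot,\zeta)\in X$ represents evaluation at $\zeta$, so
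\[
G(\zeta,\zeta)=\mathcal Q\big(G(\cdot,\zeta),G(\cdot,\zeta)\big)=\sup_{\varphi\in X\setminus\{0\}}\frac{\varphi(\zeta)^2}{\mathcal Q(\varphi,\varphi)}.
\]
For $\zeta\in I$ this quantity is comparable to $\lambda$. The upper bound follows from $\|\varphi\|_\infty^2\le2\|\varphi\|\|\varphi'\|$, and the lower bound by testing with a bump of width $\lambda$. Then \eqref{rolle} yields $|\partial_zG(z,\zeta)|\lesssim1$. If $c_0$ is small, it follows that $G\sim\lambda$ on $I\times I$.

Consider the convex set of $U\in C(I)$ with $\min_{I\times I}G\le U\le\max_{I\times I}G$, and the map
\[
U\mapsto\frac1{m_U}\int_IG(\cdot,\zeta)\frac{g(\zeta)}{U(\zeta)}\,\dd\zeta,\qquad m_U=\int_I\frac gU\,\dd\zeta\sim\frac{\|g\|_1}\lambda .
\]
It maps this set continuously into itself, and its image is uniformly Lipschitz. By Schauder's theorem it has a fixed point $U$. Let $\Theta=m_U^{-1/2}g/U$, and let $W$ be the corresponding solution of \eqref{ode}. Then $W=m_U^{1/2}U$ on $I$, and hence $W\Theta=g$. Both functions are smooth by bootstrapping, since $W>0$ near $I$.

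On $I$ we have $W^2\sim\lambda\|g\|_1$ and $|W'|\lesssim W/\lambda$. By Poincar\'e's inequality and an integration by parts,
\[
\|\Theta'\|^2+k^2\|\Theta\|^2\lesssim\frac{\|g'\|^2+\lambda^{-2}\|g\|^2}{\lambda\|g\|_1}\lesssim\frac{\int g|g''|\,\dd z}{\lambda\|g\|_1}\le\frac{\|g''\|_\infty}\lambda .
\]
Finally, $\|\Theta\|_\infty^2\le|I|\,\|\Theta'\|^2$.
\end{proof}

\noindent
\textbf{The boundary layer and the full field.} Fix a smooth nondecreasing function $q$ on $[0,\infty)$ that vanishes near $0$, equals $1$ on $[1,\infty)$, and satisfies $\int_0^\infty(1-q)=1/2$. It will be the profile of the convective flux in the boundary layer.

\begin{prop}\label{P2}
Let $0<\eps\le1$ and $N_0=\eps R^{1/2}\ge1$. There is a family with flux $F=q(N_0d)+F_*$ such that
\[
\|F_*\|_\infty+\|F_*\|_1\lesssim R^{-1/2},\qquad\sum_n|\Theta_n|\lesssim R^{-1/4}\min\{1,N_0d\},\qquad\mathcal D\lesssim R^{-1/2}+\eps^3 .
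\]
The constants do not depend on $\eps$.
\end{prop}

\begin{proof}
We weight the family of Lemma \ref{L5} by $caM$ with $c$ small, add the family of Lemma \ref{L3}, and weight the union by a small constant. Since $\beta_J\le a^{-1}\chi_{[a,4a]}$, the resulting flux satisfies
\begin{equation}\label{carrier}
F_1\le\chi_{[a,H/2]}-c\Lambda\beta_0 .
\end{equation}
By \eqref{scales}, the size of this family is $\lesssim M/a^2+\Lambda/R^3\lesssim R^{-1/2}$.

Next we add the mode that Lemma \ref{L4} provides for
\[
\lambda=R,\qquad f=q(N_0z)-q(z/R),\qquad m=2R^2,\qquad\eta=C_1R^{-3/2}.
\]
Note that $0\le f\le1$, and that $\eta\le1/2$ because $R\gg1$. The flux of this mode is $(1+\rho)f+F_2$, where $F_2$ is supported in $[2R,3R]$ and $|F_2|\lesssim R^{3/2}/C_1$. As $\Lambda/R\sim R^{3/2}$, we can fix $C_1$ so large that \eqref{carrier} implies
\[
F_1+F_2\le\chi_{[a,H/2]}\le q(z/R).
\]
On $[2R,3R]$, part (b) of the lemma gives $|F_2''|+\Theta^2+R^2\Theta'^2\lesssim R^{-1/2}$. On $[0,2R]$, part (a) gives $|\Theta|+z|\Theta'|\lesssim R^{-3/4}/z$, and $\Theta$ vanishes for $z\le c/N_0$. This mode therefore satisfies
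\[
|\Theta|\lesssim R^{-1/4}\min\{1,N_0z\},\qquad\|\Theta'\|^2+k^2\|\Theta\|^2\lesssim R^{-3/2}+R^{-3/2}N_0^3=R^{-3/2}+\eps^3 .
\]

We now add the mirror images under $z\mapsto H-z$ of all modes constructed so far. The remaining gap is
\[
g=q(d/R)-(F_1+F_2)(d)\ge0 .
\]
It is smooth and satisfies $|g''|\lesssim R^{-1/2}$. Moreover $g=g'=0$ on the plates, because every $W_n$ and $\Theta_n$ vanishes there. Hence $|g|+d|g'|\lesssim R^{-1/2}d^2$.

We cover the support of $q(d)$ by finitely many intervals $I_n$ as in Lemma \ref{L6}, with bounded overlap and with $|I_n|\sim\lambda_n\sim d\gtrsim 1$ on $I_n$. Then $\sum_n\lambda_n^{-1}\lesssim1$. Let $\pi_n\ge0$ be a subordinate partition of unity with $|\pi_n^{(j)}|\lesssim\lambda_n^{-j}$. The functions $g_n=\pi_nq(d)g$ satisfy $|g_n''|\lesssim R^{-1/2}$. Lemma \ref{L6} provides modes with these fluxes, for which
\[
\sum_n|\Theta_n|\lesssim R^{-1/4}\min\{1,d\},\qquad\mathcal D\lesssim R^{-1/2}.
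\]
Once they are added, the total flux is $q(N_0d)+F_*$ with
\[
F_*=(\rho f)(d)-(1-q(d))g,\qquad|F_*|\lesssim R^{-3/2}\chi_{\{d\le R\}}+R^{-1/2}\chi_{\{d\le1\}} .
\]
All stated estimates follow.
\end{proof}

It remains to choose the mean temperature and to balance the thermal dissipation.

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Let $\eps$ be a small universal constant, fixed below. For $H\gg1$ we have $N_0=\eps R^{1/2}\ge1$. We weight the family of Proposition \ref{P2} by $N_0$ and add one more mode, with wave number $\kappa$ and
\[
W=\nu\kappa^{-3}\phi,\qquad0\le\nu\le2N_0^{1/2}.
\]
Here $\phi$ is smooth, supported in $[H/4,3H/4]$, and $\|\phi\|=1$. As $\kappa\to\infty$, the flux and the temperature of this mode tend to zero uniformly in $z$ and $\nu$, while its contribution to $\mathcal D$ is $\nu^2(1+o(1))$. We fix a sufficiently large $\kappa$. For every $\nu$, the fields \eqref{fields} then satisfy
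\[
\la w\theta\ra=N_0q(N_0d)+P,\qquad\|P\|_\infty+\|P\|_1\lesssim\eps,\qquad|\theta|\lesssim\eps^{1/2}\min\{1,N_0d\}.
\]
Moreover, $\mathcal D\lesssim\eps N_0$ for $\nu=0$, and $\mathcal D\ge3N_0$ for $\nu=2N_0^{1/2}$.

Let $\bar P=H^{-1}\int_0^HP\,\dd z$, and define $T=T_0+T_1+\theta$ with
\[
T_0(z)=1-N_0\int_0^z\big(1-q(N_0d(\zeta))\big)\,\dd\zeta,\qquad T_1(z)=\int_0^z(P-\bar P)\,\dd\zeta .
\]
By the normalisation of $q$, we have $T=1$ at $z=0$ and $T=0$ at $z=H$. The velocity and pressure given after \eqref{bilap} solve the Stokes problem, and
\[
\la wT-\partial_zT\ra=N_0+\bar P=:N\qquad\mbox{for all }z .
\]
Since $q$ is nondecreasing, $\min\{T_0,1-T_0\}\ge\frac12\min\{1,N_0d\}$. On the other hand, $|T_1|\lesssim\eps\min\{1,d\}$. Hence $0\le T\le1$ if $\eps$ is small.

Finally, $\|T_1'\|\lesssim\eps$ and
\[
\|T_0'\|^2=2N_0\int_0^\infty(1-q)^2=(1-c_q)N_0,\qquad c_q=2\int_0^\infty q(1-q)>0 .
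\]
The thermal dissipation equals $\|T_0'+T_1'\|^2+\mathcal D$. For $\nu=0$ it is at most $(1-c_q+C\eps)N_0$, which is less than $N$ if $\eps$ is small. For $\nu=2N_0^{1/2}$ it exceeds $N$. Both the dissipation and $N$ depend continuously on $\nu$, so they agree for some $\nu$. The corresponding field is admissible, and $N\sim\eps R^{1/2}\sim\Lambda^{1/5}$ by \eqref{scales}.
\end{proof}

\end{document}
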